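\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eop}{\hfill$\Box$\bigskip}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A short proof of spectral saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ whose largest eigenvalue exceeds that of the
$r$-partite Tur\'{a}n graph of order $n$. Nikiforov proved that $G$ has an edge
in more than $n^{r-1}/r^{2r+4}$ cliques of order $r+1$, and that $G$ contains a
complete $r$-partite graph with parts of at least logarithmic size and one
extra edge.

We give a short, self-contained proof of both results, with no loss in the
constants. It rests on maximizing one quadratic form over the nonnegative
vectors lying below a Perron vector.
\end{abstract}

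\section{Introduction}

Write $\mu(G)$ for the largest adjacency eigenvalue of a graph $G$, and
$T_r(n)$ for the Tur\'{a}n graph with $r$ parts and $n$ vertices. Guiduli
\cite{Gui} and Nikiforov \cite{Nik07} showed that a graph of order $n$ with
$\mu(G)>\mu(T_r(n))$ contains a $K_{r+1}$. Later Nikiforov \cite{Nik09} found
that the same condition forces much larger subgraphs. This note gives a simpler
proof of his two extremal theorems.

The first one concerns \emph{joints}, studied by Erd\H{o}s \cite{Erd69} and by
Bollob\'{a}s and Nikiforov \cite{BoNi}. Let $js_{r+1}(G)$ be the largest number
of $(r+1)$-cliques of $G$ with an edge in common.

\begin{theorem}\label{th1}
Suppose that $r\geq2$, $n\geq r^{3}$, and a graph $G$ of order $n$ satisfies
$\mu(G)>\mu(T_r(n))$. Then
\[
js_{r+1}(G)>\frac{1}{\ee r^{3}}\left(\frac{n}{4r^{3/2}}\right)^{r-1}
>\frac{n^{r-1}}{r^{2r+4}}.
\]
\end{theorem}

Theorem 1 of \cite{Nik09} is the weaker of these two bounds, for $n>r^{15}$.

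Next, let $K_r^{+}(s_1,\ldots,s_r)$ be obtained from the complete $r$-partite
graph with parts of sizes $s_1\geq 2,s_2,\ldots,s_r$ by joining two vertices of
the first part. The following statement is Theorem 2 of \cite{Nik09}.

\begin{theorem}\label{th2}
Suppose that $r\geq2$, $2/\ln n\leq c\leq r^{-(2r+9)(r+1)}$, and a graph $G$ of
order $n$ satisfies $\mu(G)>\mu(T_r(n))$. Then $G$ has a subgraph
\[
K_r^{+}\left(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,
\lceil n^{1-\sqrt{c}}\rceil\right).
\]
\end{theorem}

Shrinking the last part gives the balanced version, Theorem 3 of \cite{Nik09}.

The original proofs call on a theorem about deleting vertices from graphs with
large $\mu(G)$, a spectral bound on the number of cliques, and two theorems on
graphs of large minimum degree, each established in another paper. They split
into three cases. Here these four results and the three cases are replaced by
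two short lemmas. Lemma \ref{weight} weights the vertices so that the weighted
minimum degree is large and the support still contains a $K_{r+1}$. Lemma
\ref{swap} exchanges the vertices of this clique for random ones until only an
edge is left. Theorem \ref{th1} is then immediate, and Theorem \ref{th2} follows
by a pigeonhole argument. We prove everything that we use, including the
spectral Tur\'{a}n theorem.

\subsubsection*{Remarks}

\begin{itemize}
\item[-] Other proofs that $\mu(G)>\mu(T_r(n))$ forces a \emph{fixed}
color-critical graph of chromatic number $r+1$ appear in \cite{LiPe} and
\cite{FLLM}. They go through stability and assume that $n$ is sufficiently
large.

\item[-] For $r=2$, the sharp bound $js_3(G)>n/6$ was obtained by Li, Liu and
Ning \cite{LLN}. Li, Liu and Zhang \cite{LLZ} found joints of the right order of
magnitude under the condition $\mu^2(G)>2(1-1/r)e(G)$.

\item[-] Treating a Perron vector as a distribution with small atoms is not new.
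The closest work we know is that of Li \cite{Li}, who derives spectral bounds
from a Tur\'{a}n theorem for such distributions, proved with the removal lemma
and stability.

\item[-] The maximization in Lemma \ref{weight} is a continuous substitute for
deleting vertices of low degree, in the spirit of Motzkin and Straus
\cite{MoSt}. Lemma \ref{swap} plays the part of the minimum degree lemma in
\cite{BoNi}; counting non-neighbors of a clique, as we do there, is customary in
minimum degree problems, see, e.g., \cite{AES}.
\end{itemize}

Section \ref{pr} states the auxiliary results, and Section \ref{pf} contains all
the proofs.

\section{\label{pr}Preliminary results}

For a graph $G$ with vertex set $V$ and adjacency matrix $A$, we use:\medskip

- $N(v)$ for the set of neighbors of $v$; we say that $w$ \emph{misses} $v$ if
$w\notin N(v)$, so every vertex misses itself;

- $y(X)$ for $\sum_{v\in X}y_v$, where $y\in\mathbb{R}^V$ and $X\subset V$; thus
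$y^{T}Ay=\sum_v y_v\,y(N(v))$;

- $p^k$ for the distribution on $V^k$ of $k$ independent vertices, each chosen
according to a probability distribution $p$ on $V$.\medskip

An \emph{ordered $k$-clique} is a sequence of $k$ pairwise adjacent vertices.

We start with two known bounds. Part (a) is due to Motzkin and Straus
\cite{MoSt}, and part (b) is the spectral Tur\'{a}n theorem \cite{Gui,Nik07}.

\begin{fact}\label{turan}
Let $n\geq r\geq2$, and let $G$ be a $K_{r+1}$-free graph of order $n$. Then

(a) $y^{T}Ay\leq(1-1/r)\,y(V)^2$ for every nonnegative vector $y$;

(b) $\mu(G)\leq\mu(T_r(n))$.
\end{fact}

The next two lemmas are the core of the argument. In both of them, $r\geq 2$ and
\[
a=\frac{4}{4r-1}.
\]

\begin{lemma}\label{weight}
Under the hypotheses of Theorem \ref{th1}, there is a probability distribution
$p$ on $V$, with support $S$, such that

(i) $p(V\setminus N(v))\leq a$ for every $v\in S$;

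(ii) $S$ contains an $(r+1)$-clique;

(iii) $p_v<2\sqrt{r}/\mu(G)$ for every $v\in V$.
\end{lemma}

\begin{lemma}\label{swap}
If a distribution $p$ satisfies (i) and (ii), then $G$ has an edge $uv$ such that
the set $J$ of ordered $(r-1)$-cliques in $N(u)\cap N(v)$ satisfies
\[
p^{r-1}(J)>\frac{(r-1)!}{r^{3}}\left(\frac{2}{4r-1}\right)^{r-1}.
\]
\end{lemma}

The last fact is needed only for Theorem \ref{th2}. It is a weighted form of
Nikiforov's blow-up argument \cite{Nik08,Nik10}, and our proof follows his
induction. Call vertex-disjoint ordered $k$-cliques $R_1,\ldots,R_s$ a
\emph{stack} if any two of their vertices that occupy different positions are
adjacent. The positions of a stack are thus the parts of a complete $k$-partite
graph with all parts of size $s$.

\begin{fact}\label{blow}
Let $k,s,L,m$ be positive integers with $L^{k-1}s\leq m$. Let $p$ be a
distribution on $V$ such that every set $X$ with $p(X)\geq2^{-m}/L$ has at least
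$m$ vertices. If $F$ is a set of ordered $k$-cliques with $p^k(F)\geq2k/L$, then
there are a stack $R_1,\ldots,R_s$ of ordered $(k-1)$-cliques and a set $X$ with
$p(X)\geq2^{-m}/L$ such that $(R_i,w)\in F$ for all $i$ and all $w\in X$.
\end{fact}

\section{\label{pf}Proofs}

\subsubsection*{Proof of Fact \ref{turan}}

We use the greedy partition of Erd\H{o}s \cite{Erd70}. Given $y\geq0$, set
$U_0=V$. As long as $U_{i-1}\neq\emptyset$, choose $v_i\in U_{i-1}$ with
$y(N(v_i))$ largest, and put $V_i=U_{i-1}\setminus N(v_i)$ and
$U_i=U_{i-1}\cap N(v_i)$. The vertices $v_i$ form a clique, so we obtain a
partition $V=V_1\cup\cdots\cup V_r$, possibly with empty parts, in which
\begin{equation}\label{part}
y(N(v))\leq y(N(v_i))\leq y(V)-y(V_i)\qquad\text{for all }v\in V_i.
\end{equation}
Hence $y^{T}Ay\leq y(V)^2-\sum_i y(V_i)^2\leq(1-1/r)y(V)^2$, which is (a).

For (b), assume that $\mu=\mu(G)>0$, and let $y$ be a nonnegative eigenvector to
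$\mu$ with $y(V)=1$. Summing (\ref{part}) over $V_i$ gives
$\mu y(V_i)\leq|V_i|(1-y(V_i))$, that is, $y(V_i)\leq|V_i|/(\mu+|V_i|)$. If
$t_1,\ldots,t_r$ are the sizes of the parts of $T_r(n)$, then, by concavity,
\[
1\leq\sum_{i=1}^{r}\frac{|V_i|}{\mu+|V_i|}\leq\sum_{i=1}^{r}\frac{t_i}{\mu+t_i}.
\]
For $T_r(n)$ with its own parts, the same computation holds with equality. The
last sum is decreasing in $\mu$, so $\mu\leq\mu(T_r(n))$.\eop

\subsubsection*{Proof of Lemma \ref{weight}}

Let $\mu=\mu(G)$ and $\varepsilon=a-1/r$; note that
$\varepsilon=a/(4r)>1/(4r^2)$. The average degree of $T_r(n)$ is at least
$(1-1/r)n-r/(4n)$, and $n\geq r^3$. Therefore
\begin{equation}\label{mu}
\mu>\left(1-\frac1r\right)n-\varepsilon
>\left(1-\frac1r\right)\left(1-\frac1{4r}\right)n.
\end{equation}
Let $x$ be a nonnegative unit eigenvector to $\mu$, and let $y$ maximize
\[
\Phi(y)=y^{T}Ay-(1-a)\,y(V)^2
\]
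over the box $0\leq y_v\leq x_v$, $v\in V$. Put $Y=y(V)$. Since $x(V)^2\leq n$,
\begin{equation}\label{phi}
\Phi(y)\geq\Phi(x)\geq\mu-(1-a)n>\varepsilon(n-1).
\end{equation}
In particular, $Y>0$. We claim that $p=y/Y$ is as required.\medskip

\emph{(i)} If $y_v>0$, then $y_v$ can be decreased within the box. So
$\partial\Phi/\partial y_v\geq0$ at $y$, which reads $y(N(v))\geq(1-a)Y$.\medskip

\emph{(ii)} If $S=V$, apply Fact \ref{turan}(b). Otherwise
$Y^2\leq|S|\sum_v y_v^2\leq n-1$, and (\ref{phi}) gives
\[
y^{T}Ay>(1-a)Y^2+\varepsilon Y^2=(1-1/r)Y^2.
\]
Now apply Fact \ref{turan}(a) to $G$ with all edges not inside $S$
removed.\medskip

\emph{(iii)} As $y^{T}Ay\leq Y^2$, we have $\Phi(y)\leq aY^2$, and so
$Y^2>(n-1)/(4r)$ by (\ref{phi}). On the other hand,
$\mu y_v\leq\mu x_v=x(N(v))\leq\sqrt{n-1}$ by the Cauchy--Schwarz inequality.
Hence $y_v/Y<2\sqrt{r}/\mu$.\eop

\subsubsection*{Proof of Lemma \ref{swap}}

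Fix an $(r+1)$-clique $Q\subset S$. Call a sequence $(w_1,\ldots,w_j)\in S^j$
\emph{good} if its terms, together with some set $Q'\subset Q$ of size $r+1-j$,
make up an $(r+1)$-clique. The empty sequence is good.

Take a good sequence with $j\leq r-2$, and fix its set $Q'$. For $w\in S$, let
\[
f(w)=|\{i: w\text{ misses }w_i\}|
+\tfrac12\,|\{q\in Q': w\text{ misses }q\}|.
\]
If $f(w)<1$, then $w$ is adjacent to all the $w_i$ and misses at most one vertex
of $Q'$. Discarding that vertex, or any vertex of $Q'$ if none is missed, we see
that $(w_1,\ldots,w_j,w)$ is good. By (i), the mean of $f$ under $p$ is at most
$a\,(j+(r+1-j)/2)$. So, by Markov's inequality, $f(w)<1$ with probability at
least
\[
1-\frac{a(r+1+j)}{2}=\frac{2r-3-2j}{4r-1}.
\]
Multiplying over $j=0,\ldots,r-2$, we find that a random sequence of length
$r-1$ is good with probability at least
\[
\frac{1\cdot3\cdots(2r-3)}{(4r-1)^{r-1}}\geq\frac{2^{r-2}(r-2)!}{(4r-1)^{r-1}}.
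\]
For such a sequence, $Q'$ is one of the $\binom{r+1}{2}$ edges of $Q$. Hence, for
some edge $uv$ of $Q$,
\[
p^{r-1}(J)\geq\frac{2^{r-1}(r-2)!}{r(r+1)(4r-1)^{r-1}}
=\frac{(r-1)!}{r^3-r}\left(\frac{2}{4r-1}\right)^{r-1},
\]
and the lemma follows.\eop

\subsubsection*{Proof of Theorem \ref{th1}}

Take $p$, $uv$ and $J$ from Lemmas \ref{weight} and \ref{swap}. By (iii), each
member of $J$ has probability less than $(2\sqrt{r}/\mu)^{r-1}$. The edge $uv$
lies in $|J|/(r-1)!$ cliques of order $r+1$. Using (\ref{mu}) and
$(1-1/r)^{r-1}>1/\ee$, we get
\[
js_{r+1}(G)>\frac{1}{r^3}\left(\frac{\mu}{(4r-1)\sqrt{r}}\right)^{r-1}
>\frac{1}{\ee r^3}\left(\frac{n}{4r^{3/2}}\right)^{r-1}.
\]
The second inequality of the theorem says that $\ee\,(16/r)^{(r-1)/2}<r^3$. For
$r=2$ and $r=3$, the left side is less than $7.7$ and $15$, respectively. For
$r\geq4$, the bound $\ln t\leq t/\ee$ shows that it is less than
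$\ee^{1+8/\ee}<64$.\eop

\subsubsection*{Proof of Fact \ref{blow}}

We use induction on $k$, for all $s$ at once. If $k=1$, take $X=F$ and let the
$R_i$ be empty. Suppose that $k\geq2$. For $R\in V^{k-1}$, put
$X(R)=\{w:(R,w)\in F\}$, and let $F'$ be the set of all $R$ with
$p(X(R))\geq2/L$. Then
\[
p^{k-1}(F')\geq p^k(F)-2/L\geq2(k-1)/L.
\]
Apply the induction hypothesis to $F'$, with $\ell=Ls\leq m$ in place of $s$. The
resulting set has at least $m\geq\ell$ vertices. Appending distinct vertices of
it to the $\ell$ resulting cliques, we obtain a stack $R_1,\ldots,R_\ell$ of
members of $F'$.

Choose $w$ according to $p$, and let $I(w)=\{i:w\in X(R_i)\}$. The mean of
$|I(w)|$ is at least $2\ell/L=2s$, while $|I(w)|\leq\ell$. Hence $|I(w)|\geq s$
with probability at least $s/\ell=1/L$. There are at most $2^m$ sets of $s$
indices, so one of them, say $I$, lies in $I(w)$ with probability at least
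$2^{-m}/L$. The cliques $R_i$, $i\in I$, and the set
$X=\bigcap_{i\in I}X(R_i)$ are as required.\eop

\subsubsection*{Proof of Theorem \ref{th2}}

Since $n\geq\ee^{2/c}>r^3$, we may take $p$, $uv$ and $J$ from Lemmas
\ref{weight} and \ref{swap}. Set
\[
s=\lfloor c\ln n\rfloor\geq2,\qquad L=6r^{r+4},\qquad m=L^{r-1}s.
\]
Let $F$ be the set of ordered $r$-cliques $(w_1,\ldots,w_r)$ with
$(w_2,\ldots,w_r)\in J$. By (i), any $r-1$ vertices of $S$ have a common
neighborhood of weight at least $1-(r-1)a>3/(4r)$. As $(r-1)!\geq2^{r-2}$, Lemma
\ref{swap} gives $p^{r-1}(J)>1/(2r^{r+2})$. Thus
\[
p^r(F)>\frac{3}{8r^{r+3}}>\frac{2r}{L}.
\]

Next, $3\cdot6^{r-1}\leq r^{2r+8}$ implies
$3L^{r-1}\leq r^{(r+4)(r+1)}\leq c^{-1/2}$, and so $\ee^{3m}\leq n^{\sqrt{c}}$.
Also $\mu>n/3$ by (\ref{mu}), and $6\sqrt{r}\leq L\leq m$. Hence, by (iii), every
set $X$ with $p(X)\geq2^{-m}/L$ satisfies
\begin{equation}\label{size}
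|X|>\frac{\mu}{2\sqrt{r}\,L\,2^m}>\frac{n}{m^2\,2^m}>\frac{n}{\ee^{3m}}
\geq n^{1-\sqrt{c}}\geq n^{\sqrt{c}}>m.
\end{equation}

We can therefore apply Fact \ref{blow} with $k=r$. Let $W_1,\ldots,W_{r-1}$ be
the positions of the resulting stack, and let $W_r=X$. These sets are the parts
of a complete $r$-partite subgraph of $G$. The first $r-1$ of them have size $s$,
and $|W_r|\geq\lceil n^{1-\sqrt{c}}\rceil$ by (\ref{size}). By the definition of
$F$, the parts $W_2,\ldots,W_r$ lie in $N(u)\cap N(v)$. Replacing $W_1$ by an
$s$-subset of $W_1\cup\{u,v\}$ that contains $u$ and $v$, we obtain the required
subgraph.\eop

\subsubsection*{Concluding remarks}

The value of $a$ answers two opposite demands. Lemma \ref{weight} needs $a>1/r$,
so that $\Phi(x)$ is of order $n$, while the last exchange in Lemma \ref{swap}
needs $a<1/(r-1/2)$. We took $a=1/(r-1/4)$.

The stability theorems of \cite{Nik09} are not treated here. Also, the constant
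in Theorem \ref{th1}, though better than the original one, is still smaller for
large $r$ than the constant $r^{-r-5}$ known for graphs with more edges than
$T_r(n)$, see \cite{BoNi}. Most of the gap comes from the factor $\sqrt{r}$ in
Lemma \ref{weight}(iii).

\end{document}
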